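\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ee}{\mathbf e_3}
\newcommand{\ii}{{\rm i}}
\newcommand{\hx}{\widehat x}
\DeclareMathOperator{\sym}{sym}
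\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\sc Sharp operator-norm resolvent estimates for thin elastic rods with arbitrary heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We approximate the resolvent of the elasticity operator on a rod of thickness $h$, with spectral scaling $h^{-\gamma}$, by that of a one-dimensional system of Timoshenko type. The error in the $L^2\to L^2$ norm is $O(h^{(\gamma+2)/2})$, and correctors reduce it to $O(h^{\gamma+2})$. Both orders are sharp, and the exponents are twice those previously known for infinite periodic rods. The elasticity tensor need only be measurable, bounded and uniformly positive definite, and the rod may be finite, with clamped or free ends. For periodic rods we obtain a system with constant coefficients for every ratio of period to thickness. We also show that a single scalar determines whether the classical homogenised rod model attains the same accuracy.
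\end{abstract}

\section{Introduction}

This paper concerns the equations of linear elasticity on a thin heterogeneous rod in moderate contrast. We look for a one-dimensional problem whose solution operator is close to the three-dimensional one in the operator norm. Estimates of this kind are uniform with respect to the load, and therefore carry spectral information.

The operator-norm theory of periodic homogenisation was developed by Birman and Suslina, see \cite{BS} and references therein. Thin periodic plates were treated in \cite{CV}. For rods, the strongest results known to us are those of Cherednichenko, Vel\v ci\'c and \v Zubrini\'c \cite{CVZ}. They consider an infinite rod whose coefficients are periodic, with period comparable to the thickness $h$, and multiply the operator by $h^{-\gamma}$, $\gamma>-2$. Put $\tau=h^{(\gamma+2)/4}$. Their main theorem \cite[Theorem 2.2]{CVZ} approximates the resolvent by that of the homogenised Bernoulli--Navier rod, with error $O(\tau)$ in the transverse components and $O(\tau^2)$ in the longitudinal one. With two correctors the errors become $O(\tau^2)$ and $O(\tau^3)$ \cite[Theorem 2.4]{CVZ}. The orders $\tau^2$ and $\tau^4$ for the whole displacement are reached there only for stretching deformations, under symmetry assumptions.

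We obtain the orders $\tau^2$ and $\tau^4$ for all components and all loads. Neither periodicity nor symmetry is required, the rod may have ends, and no smoothing operator is used. The gain comes from replacing the $4\times4$ homogenised stiffness by a $6\times6$ compliance matrix. A change of model is unavoidable: we prove that the order $\tau$ is attained for the Bernoulli--Navier model, and we characterise the periodic rods for which this happens.

Asymptotic expansions with error bounds for loads having additional regularity or structure are classical, see \cite{NS,Pan}; higher-order models of periodic beams are derived in \cite{BC}. Without periodicity, rod models have been obtained by $\Gamma$-convergence in \cite{MV,DLNW}. That method gives no rate for the dimension reduction, and the rates in \cite{DLNW} concern homogenisation of the reduced model. The ideas that we borrow from structural mechanics are described in Section \ref{s:method}.

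Section \ref{s:main} contains the setting and the results. Section \ref{s:aux} provides a priori estimates and the identities on which the proofs rest. General rods are treated in Section \ref{s:gen}, periodic rods in Section \ref{s:per}, and sharpness in Section \ref{s:sharp}. Two existence statements are proved in the Appendix.

We use the following notation. Unless stated otherwise, positive constants $c,C$ depend only on the cross-section $\omega$ and the ellipticity constant $\nu$. We write $e(v)=\sym\nabla v$ and $\ee=(0,0,1)$. A hat denotes the first two components of a vector in $\R^3$, and $P_i$ selects the $i$-th component. The norm and inner product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and unmarked operator norms are $L^2\to L^2$. The subscript ``loc'' refers to all bounded subsets, up to the boundary.

\section{Setting and main results}\label{s:main}

\subsection{Elastic heterogeneous rod}

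Let $\omega\subset\R^2$ be a bounded Lipschitz domain, normalised so that
\[
|\omega|=1,\qquad \int_\omega x_1=\int_\omega x_2=\int_\omega x_1x_2=0,
\]
and put $\fc_\alpha=\int_\omega x_\alpha^2$, $\alpha=1,2$. Let $J\subset\R$ be an open interval with $1\le|J|\le\infty$, and let $\Omega=\omega\times J$, with points $(\hx,y)$. A prime denotes $\partial_y$. Each finite end of $J$, together with the corresponding end face of $\Omega$, is declared either clamped or free. Let $\bA$ be a measurable tensor field on $\Omega$ with $\bA_{ijkl}=\bA_{jikl}=\bA_{klij}$ and
\[
\nu|\xi|^2\le\bA\xi:\xi\le\nu^{-1}|\xi|^2\qquad\text{a.e.\ in }\Omega,\quad\xi=\xi^\top\in\R^{3\times3}.
\]
The rod occupies $h\Omega$, $0<h\le1$, and its elasticity tensor is $\bA(\cdot/h)$. \emph{Both $J$ and $\bA$ may depend on $h$ in an arbitrary way.}

As in \cite{CVZ}, we rescale the cross-section and denote by $\mathcal A_h$ the self-adjoint operator in $L^2(\omega\times hJ;\R^3)$ generated by the form
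\[
\int_{\omega\times hJ}\bA(\hx,x_3/h)\sym\nabla_hu:\sym\nabla_hv,\qquad\nabla_h=(h^{-1}\partial_1,h^{-1}\partial_2,\partial_3),
\]
on the $H^1$ fields vanishing on clamped faces. Throughout, we identify $L^2(\omega\times hJ)$ with $L^2(\Omega)$ by the unitary dilation $x_3=hy$. Then $\mathcal A_h=h^{-2}\mathcal A$, where $\mathcal A$ is generated by
\[
\mathfrak a(u,v)=\int_\Omega\bA e(u):e(v),\qquad u,v\in\mathcal V:=\{v\in H^1(\Omega;\R^3):v=0\text{ on clamped faces}\}.
\]
For $\gamma>-2$ we study
\[
\cR:=(h^{-\gamma}\mathcal A_h+I)^{-1}=(\tau^{-4}\mathcal A+I)^{-1},\qquad\tau:=h^{\frac{\gamma+2}4}\in(0,1].
\]

A \emph{cell} is an interval $\Delta\subset J$ with $1\le|\Delta|\le2$; note that $J$ can be partitioned into cells. We write $\|\cdot\|_\Delta$ for the $L^2$ norm over $\omega\times\Delta$ or $\Delta$. A field $g$ is \emph{tempered} if $\|g\|_\Delta$ grows at most polynomially with the distance of $\Delta$ from the origin.

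\subsection{Effective operators}\label{s:eff}

A rigid displacement of a cross-section is described by $r=(U,\theta)\in\R^3\times\R^3$, and a force and a moment by $F=(n,m)\in\R^3\times\R^3$. Define
\[
\cI r=U+\theta\times(\hx,0),\qquad\cM f=\cI^*f=\int_\omega\bigl(f,\,(\hx,0)\times f\bigr)\,d\hx,
\]
so that $\fC:=\cM\cI=\diag(1,1,1,\fc_2,\fc_1,\fc_1+\fc_2)$. Every field has the orthogonal decomposition
\[
v=\cI r_v+v^\perp,\qquad r_v:=\fC^{-1}\cM v .
\]
Let $N(U,\theta)=(\ee\times\theta,0)$. Then $N^2=0$ and $N^\top(n,m)=(0,n\times\ee)$. For functions of $y$ set
\[
Dr=r'+Nr,\qquad D^*F=-F'+N^\top F.
\]
A direct calculation gives
\begin{equation}\label{eI}
e(\cI r)=\sym(\cI Dr\otimes\ee).
\end{equation}
The infinitesimal rigid motions are the fields $\cI r$ with $Dr=0$. The solutions of $D^*F=0$ form a six-dimensional space $\mathcal F$, and they satisfy $F(y)=(I+(y-s)N^\top)F(s)$.

A symmetric matrix field $\sigma\in L^2_{\rm loc}(\Omega)$ is \emph{equilibrated} if $\int_\Omega\sigma:e(v)=0$ for every $v\in H^1(\Omega;\R^3)$ that has bounded support and vanishes on all end faces. Its \emph{resultant} $\cM(\sigma\ee)$ then belongs to $\mathcal F$, by \eqref{eI}. Let $\mathcal H$ be the space of $v\in H^1_{\rm loc}(\Omega;\R^3)$ such that $v^\perp=0$ on all end faces, clamped or free. The following statement is proved in Section \ref{a:SV}.

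\begin{proposition}[Saint-Venant solutions]\label{p:SV}
For each $F\in\mathcal F$ there is $V_F\in\mathcal H$, unique up to a rigid motion, such that $\bA e(V_F)$ is tempered and equilibrated, with resultant $F$. For every cell $\Delta$ and $s\in\Delta$ one has $\|e(V_F)\|_\Delta\le C|F(s)|$.
\end{proposition}

Since $F\mapsto F(y)$ is an isomorphism of $\mathcal F$ onto $\R^6$, the following relations, required for all $F,G\in\mathcal F$, define a stress $\Sigma$, a compliance $\bK$, a generalised displacement $\cP v$ and a warping $W$:
\begin{equation}\label{defs}
\begin{aligned}
\Sigma(\hx,y)F(y)&=\bA e(V_F),&\qquad\bK(y)F(y)\cdot G(y)&=\int_\omega\bA e(V_F):e(V_G)\,d\hx,\\
(\cP v)(y)\cdot G(y)&=\int_\omega(\Sigma G)\ee\cdot v\,d\hx,&W(\hx,y)F(y)&=V_F-\cI\cP V_F .
\end{aligned}
\end{equation}
The identity $\cM((\Sigma G)\ee)=G$ implies $\cP\cI=I$. Hence $W$ does not depend on the choice of $V_F$, and $\cP W=0$. The same identity and Proposition \ref{p:SV} give
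\begin{equation}\label{Kb}
\bK\ge cI,\qquad\|\Sigma\|_\Delta+\int_\Delta|\bK|\le C\quad\text{for every cell }\Delta .
\end{equation}

We call a symmetric $6\times6$ matrix field $\bL$ on $J$ \emph{admissible} if $\int_\Delta|\bL|\le C$ on every cell and $\bL F\cdot F\ge c(n_3^2+|m|^2)$ for all $F=(n,m)\in\R^6$. Consider the system
\begin{equation}\label{1d}
Dr=\bL F,\qquad\tau^{-4}D^*F+\fC r=\cM f,\qquad r=0\text{ at clamped ends},\quad F=0\text{ at free ends}.
\end{equation}

\begin{proposition}\label{p:1d}
If $\bL$ is admissible and $f\in L^2(\Omega;\R^3)$, then \eqref{1d} has a unique solution with $r\in L^2\cap W^{1,1}_{\rm loc}(J;\R^6)$ and $F\in H^1(J;\R^6)$.
\end{proposition}

The proof is in Section \ref{a:1d}. We write $\cT_\bL f:=\cI r$. For $\bL=\bK$ we put
\[
\cT:=\cT_\bK=\cM^*(h^{-\gamma}\mathcal B_h+\fC)^{-1}\cM,\qquad\mathcal B_h:=h^{-2}D^*\bK^{-1}D,\qquad\cW f:=WF .
\]
Here $\mathcal B_h$ is a Timoshenko-type operator. Its domain consists of those $r\in L^2\cap W^{1,1}_{\rm loc}$ for which $F=\bK^{-1}Dr$ lies in $H^1$ and the end conditions in \eqref{1d} hold.

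By the \emph{periodic case} we mean that $J=\R$ and $\bA$ is $p$-periodic in $y$. The physical period is $\varepsilon=ph$, and $p>0$ is arbitrary. By uniqueness, $\Sigma$, $\bK$ and $W$ are then $p$-periodic. We define
\begin{equation}\label{kappa}
\bK^{\rm hom}=\frac1p\int_0^p\bK,\qquad\cT^{\rm hom}=\cT_{\bK^{\rm hom}},\qquad\kappa=\tfrac12\bigl(\bK^{\rm hom}_{14}+\bK^{\rm hom}_{25}\bigr).
\end{equation}
A mean over a period is a limit of means over long intervals. Thus \eqref{Kb} bounds the mean of $|\bK|$ by $C$ and gives $cI\le\bK^{\rm hom}\le CI$, uniformly in $p$. The scalar $\kappa$ couples a shear force to the bending moment parallel to it.

Finally, we recall the approximation used in \cite{CVZ}. For $a\in\R^4$ let $Qa=(0,0,a_4,-a_2,a_1,-a_3)$ and $\mathcal J_a=\sym(\cI Qa\otimes\ee)$. The symmetric matrix $\bA^{\rm rod}$ is given by
\begin{equation}\label{cell}
\bA^{\rm rod}a\cdot a=\min_{v\ p\text{-periodic}}\frac1p\int_{\omega\times(0,p)}\bA(\mathcal J_a+e(v)):(\mathcal J_a+e(v)).
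\end{equation}
For $u\in H^2(\R;\R^2)\times H^1(\R;\R^2)$ put $r[u]=(u_1,u_2,u_4,-u_2',u_1',-u_3)$ and $a[u]=(u_1'',u_2'',u_3',u_4')$. Then $Dr[u]=Qa[u]$, and $\cI r[u]$ is the Bernoulli--Navier ansatz. Let
\[
\mathfrak q(u)=\int_\R\Bigl(\tau^{-4}\bA^{\rm rod}a[u]\cdot a[u]+u_1^2+u_2^2+(\fc_1+\fc_2)u_3^2+u_4^2\Bigr).
\]
We set $\cT^{\rm rod}f=\cI r[u]$, where $u$ maximises $2\langle f,\cI r[u]\rangle-\mathfrak q(u)$. For $p=1$ this is the operator $(\cM^{\rm rod}_\varepsilon)^*(\varepsilon^{-\gamma}\mathcal A^{\rm rod}_\varepsilon+\fC^{\rm rod})^{-1}\cM^{\rm rod}_\varepsilon$ of \cite{CVZ}, with $\cM_\varepsilon^{\rm rod}$ understood as the adjoint of the ansatz. The smoothing operator used there is immaterial, see Remark \ref{r:Xi}.

\subsection{Main results}

In all statements $\gamma>-2$ and $0<h\le1$. The constants are independent of $\gamma$, $h$, $J$ and the end conditions.

\begin{theorem}[$L^2\to L^2$ norm-resolvent estimate]\label{t:1}
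There exists $C=C(\omega,\nu)$ such that
\[
\bigl\|(h^{-\gamma}\mathcal A_h+I)^{-1}-\cM^*(h^{-\gamma}\mathcal B_h+\fC)^{-1}\cM\bigr\|\le Ch^{\frac{\gamma+2}2}.
\]
\end{theorem}

The proof also yields a spectral estimate that is uniform in the eigenvalue number.

\begin{corollary}\label{c:eig}
Let $J$ be bounded. Let $\lambda_j$ be the eigenvalues of $\mathcal A_h$ and $\mu_j$ those of $\mathcal B_hr=\mu\fC r$, in non-decreasing order and with multiplicity. Then $\lambda_j=0$ if and only if $\mu_j=0$, and for all other $j$
\[
|\lambda_j^{-1/2}-\mu_j^{-1/2}|\le Ch .
\]
\end{corollary}

For periodic rods the same order is achieved with constant coefficients.

\begin{theorem}[Periodic rods]\label{t:per}
In the periodic case, with $p=\varepsilon/h$ and constants independent of $p$, one has
\begin{equation}\label{per1}
\|\cR-\cT^{\rm hom}\|\le C(1+p)^2\tau^2=Ch^{\frac{\gamma-2}2}(h+\varepsilon)^2 .
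\end{equation}
The Bernoulli--Navier approximation satisfies
\begin{gather}
c|\kappa|\tau-C(1+p)^2\tau^2\le\|\cR-\cT^{\rm rod}\|\le C|\kappa|\tau+C(1+p)^2\tau^2,\label{per2}\\
\|P_3(\cR-\cT^{\rm rod})\|\le C(1+p)^2\tau^2 .\label{per3}
\end{gather}
\end{theorem}

For $p=1$, the upper bounds in \eqref{per2} and \eqref{per3} contain the general estimate of \cite[Theorem 2.2]{CVZ}. By \eqref{per2}, its order $\tau$ improves to $\tau^2$ if $\kappa=0$ and is exact otherwise.

\subsubsection{Higher-precision estimates}

\begin{theorem}[$L^2\to H^1$ norm-resolvent estimate]\label{t:2}
One has $\|\sym\nabla_h(\cR-\cT-\cW)\|\le Ch^{\gamma+1}$. If $\tau|J|\ge1$, in particular for unbounded rods, then
\[
\|P_i(\cR-\cT-\cW)\|_{L^2\to H^1(\omega\times hJ)}\le C
\begin{cases}
\max\bigl\{h^{\frac{\gamma+2}2},h^{\frac{3\gamma+2}4}\bigr\},&i=1,2,\\[0.3em]
\max\bigl\{h^{\frac{\gamma+2}2},h^{\gamma+1}\bigr\},&i=3.
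\end{cases}
\]
\end{theorem}

\begin{theorem}[Higher-order $L^2\to L^2$ norm-resolvent estimate]\label{t:3}
One has
\[
\|\cR-\cT-(I-\cT)\cW-\cW^*(I-\cT)\|\le Ch^{\gamma+2}.
\]
\end{theorem}

In the periodic case, Theorems \ref{t:2} and \ref{t:3} also hold with $\cT^{\rm hom}$ in place of $\cT$ and the corrector $\cW^{\rm hom}$ of Section \ref{s:const} in place of $\cW$. The constants then depend additionally on an upper bound for $p$.

\begin{proposition}[Sharpness]\label{p:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Consider an infinite homogeneous isotropic rod with non-zero Poisson ratio. For small $\tau$, every operator $\mathcal S$ with values in the range of $\cI$ satisfies $\|\cR-\mathcal S\|\ge c\tau^2$, where $c$ depends on the material.
\item[(b)] For every rod, the norm in Theorem \ref{t:3} is at least $ch^{\gamma+2}$.
\item[(c)] For every $\omega$, and every $p$ outside a discrete subset of $(0,\infty)$, there is a smooth $p$-periodic tensor $\bA=\bA(y)$ with $\kappa\ne0$. It has the material symmetries of \cite[Assumption 2.1]{CVZ}, namely $\bA_{ijk3}=\bA_{i333}=0$ for $i,j,k\in\{1,2\}$.
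\end{enumerate}
\end{proposition}

\begin{remark}
In the bending regime $\gamma=2$, Theorems \ref{t:1}, \ref{t:2}, \ref{t:3} give errors of order $h^2,h^2,h^4$ for the full displacement. The corresponding orders in \cite[Theorems 2.2--2.4]{CVZ} are $h,h,h^2$. Multiplying the third component of the load by $h^{-\delta}$, $\delta\ge0$, costs at most a factor $h^{-\delta}$ in our bounds. We do not revisit the finer dependence on $\delta$ obtained in \cite{CVZ} on the bending subspace.
\end{remark}

\begin{remark}
Without a structural assumption on $\bA$, there need be no limit model as $h\to0$. In general $\bK$ depends on $h$, and is found from six static problems that involve neither $\gamma$ nor the load. For a finite rod it also accounts for the boundary layers at the clamped ends.
\end{remark}

\subsection{Methodology and related work}\label{s:method}

The analysis in \cite{CVZ} uses the Gelfand transform and expansions in the quasimomentum. We instead vary the six constants in the Saint-Venant solutions. The residual of the resulting ansatz in the static equations is controlled by $D^*F$ alone, and $D^*F=O(\tau^4)$ by \eqref{1d}. No further derivative of the one-dimensional solution is needed, which is why rough coefficients and $L^2$ loads are allowed.

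Several ingredients are known. For prismatic beams, defining a $6\times6$ compliance through the energy of Saint-Venant solutions is standard \cite{Gia}. Generalised displacements defined by work against Saint-Venant tractions, as in our operator $\cP$, underlie the static beam theory of Ladev\`eze and Simmonds \cite{LS}. The use of a few exact solutions as a substitute for periodicity is in the spirit of harmonic coordinates \cite{OZ}. The splitting $v=\cI r_v+v^\perp$ is that of Griso \cite{Gri}, and Lemma \ref{l:weight} is a weighted form of Toupin's energy argument \cite{Tou}. The symmetrised corrector in Theorem \ref{t:3} is analogous to the one in \cite{BS}. Our contribution is the set of operator-norm estimates above and the proof of their sharpness.

\section{Auxiliary results and a priori estimates}\label{s:aux}

\subsection{Korn-type inequalities}\label{s:korn}

We use Korn's inequality \cite[Chapter I]{OSY}: on a bounded Lipschitz domain, for each $v\in H^1$ there is a rigid motion $\rho$ such that $\|v-\rho\|_{H^1}\le C\|e(v)\|$. On the sets $\omega\times\Delta$ the constant is uniform, as one sees by rescaling $y$ and $v_3$ by reciprocal factors. In particular, $\|v\|_{H^1(\Omega)}\le C(\|v\|+\|e(v)\|)$.

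\begin{lemma}\label{l:korn}
For every cell $\Delta$ and $v\in H^1(\omega\times\Delta;\R^3)$,
\begin{equation}\label{korn}
\|v^\perp\|_{H^1(\omega\times\Delta)}+\|Dr_v\|_\Delta\le C\|e(v)\|_\Delta .
\end{equation}
For $r,F=(n,m)\in H^1(J;\R^6)$ and finite $\ell$ with $1\le\ell\le|J|$,
\begin{equation}\label{interp}
\|Nr\|\le C(\ell^{-1}\|r\|+\ell\|Dr\|),\qquad\|\widehat n\|\le C(\ell^{-1}\|m\|+\ell\|D^*F\|).
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{korn} is bounded by $C\|v\|_{H^1}$ and is unchanged when a rigid motion is added to $v$. Korn's inequality therefore gives \eqref{korn}. Both bounds in \eqref{interp} follow from
\[
\|b\|\le C(\ell^{-1}\|a\|+\|a'-b\|+\ell\|b'\|),
\]
applied to $(a,b)=(-U,\ee\times\theta)$ and $(a,b)=(m,n\times\ee)$. By subdivision and scaling, it suffices to check this inequality on a cell, with $\ell=1$. For a fixed bump function $\phi$ with integral one, $\int b\phi=\int(b-a')\phi-\int a\phi'$. It remains to apply Poincar\'e's inequality to $b-\int b\phi$.
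\end{proof}

For a partition of $J$ into cells one has $\sum_\Delta\sup_\Delta|F|^2\le C\|F\|^2_{H^1}$. Hence $\Sigma F\in L^2(\Omega)$ for $F\in H^1$, and $\int|\bL||F||G|\le C\|F\|_{H^1}\|G\|_{H^1}$ for admissible $\bL$. Since $(r\cdot G)'=Dr\cdot G-r\cdot D^*G$, we also have Green's formula
\begin{equation}\label{green}
\int_JDr\cdot G=\int_Jr\cdot D^*G
\end{equation}
whenever $r\in L^2\cap W^{1,1}_{\rm loc}$, $G\in H^1$, $Dr\cdot G\in L^1$ and $r\cdot G=0$ at the finite ends. Infinite ends do not contribute, because $r\cdot G\in W^{1,1}(J)$.

\subsection{Variation of constants in the Saint-Venant solutions}

\begin{lemma}\label{l:P}
Let $v\in H^1_{\rm loc}(\Omega;\R^3)$. Then $\cP v\in W^{1,1}_{\rm loc}$ and
\begin{gather}
D\cP v\cdot G=\int_\omega\Sigma G:e(v)\,d\hx\qquad(G\in\R^6),\label{DP}\\
\sup_{y\in\Delta}\|v-\cI\cP v\|_{L^2(\omega)}\le C\|e(v)\|_\Delta\qquad\text{for every cell }\Delta .\label{vP}
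\end{gather}
If $v=\cI\rho$ on an end face, then $\cP v=\rho$ at that end. Consequently, $\sup_y\|W(\cdot,y)\|_{L^2(\omega)}\le C$, and $W=0$ on all end faces.
\end{lemma}

\begin{proof}
For $G\in\mathcal F$, test the equilibrated stress $\Sigma G$ with $\phi v$, $\phi\in C_c^\infty(J)$. This gives $(\cP v\cdot G)'=\int_\omega\Sigma G:e(v)$, which is \eqref{DP} because $D^*G=0$. By \eqref{Kb}, it follows that $\|\cP v\|_{W^{1,1}(\Delta)}\le C\|v\|_{H^1(\omega\times\Delta)}$. Thus the left-hand side of \eqref{vP} is bounded by $C\|v\|_{H^1(\omega\times\Delta)}$. It is unchanged by adding a rigid motion, so Korn's inequality gives \eqref{vP}.

For the end value, subtract $\cI\rho$ and assume that $v=0$ on the face. Let $S$ be the interval of length $d\le1$ adjacent to that end. Then
\[
\frac1d\int_S|\cP v|\le\frac Cd\|v\|_{L^2(\omega\times S)}\le C\|v'\|_{L^2(\omega\times S)}\to0\qquad(d\to0).
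\]
The claims about $W$ follow by taking $v=V_F$ and using Proposition \ref{p:SV}.
\end{proof}

\begin{lemma}\label{l:ans}
Let $F\in H^1_{\rm loc}$ and $r\in W^{1,1}_{\rm loc}$ satisfy $Dr-\bK F\in L^2_{\rm loc}$. Then $w=\cI r+WF$ belongs to $H^1_{\rm loc}(\Omega;\R^3)$, and
\[
e(w)=\bA^{-1}\Sigma F+\sym\bigl((\cI(Dr-\bK F)-WD^*F)\otimes\ee\bigr).
\]
\end{lemma}

\begin{proof}
Choose a basis $F_j$ of $\mathcal F$, put $V_j=V_{F_j}$, and write $F=\sum a_jF_j$ with $a_j\in H^1_{\rm loc}$. Then $D^*F=-\sum a_j'F_j$ and
\[
w=\sum a_jV_j+\cI\rho,\qquad\rho:=r-\sum a_j\cP V_j .
\]
By \eqref{DP}, $D\cP V_j=\bK F_j$. Hence $D\rho=Dr-\bK F-\sum a_j'\cP V_j\in L^2_{\rm loc}$, so $\rho\in H^1_{\rm loc}$. Also $a_jV_j\in H^1_{\rm loc}$, since $a_j$ and $\|V_j(\cdot,y)\|_{L^2(\omega)}$ are locally bounded. The product rule and \eqref{eI} give
\[
e(w)=\sum a_je(V_j)+\sym\Bigl(\bigl(\cI(Dr-\bK F)+\sum a_j'(V_j-\cI\cP V_j)\bigr)\otimes\ee\Bigr).
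\]
In view of \eqref{defs}, this is the stated formula.
\end{proof}

\subsection{Estimates for the one-dimensional problem}

\begin{lemma}\label{l:1d}
Let $\bL$ be admissible. Then $\cT_\bL$ is self-adjoint, $0\le\cT_\bL\le I$, and the solution of \eqref{1d} satisfies
\begin{equation}\label{energy}
D^*F=\tau^4\cM(I-\cT_\bL)f,\qquad\int_J\bL F\cdot F=\tau^4\langle\cT_\bL f,(I-\cT_\bL)f\rangle .
\end{equation}
If $J=\R$, then
\begin{equation}\label{apr}
\|F\|\le C\tau^2\|f\|,\qquad\|\widehat n\|+\|F'\|\le C\tau^3\|f\|,\qquad\|D^*F\|\le C\tau^4\|f\| .
\end{equation}
If $(\tilde r,\tilde F)$ solves \eqref{1d} with an admissible $\tilde\bL$ and a load $\tilde f$, then
\begin{equation}\label{comp}
\langle(\cT_\bL-\cT_{\tilde\bL})f,\tilde f\rangle=\tau^{-4}\int_J(\bL-\tilde\bL)F\cdot\tilde F .
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{energy} restates the second equation in \eqref{1d}. By \eqref{green},
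\[
\int\bL F\cdot\tilde F=\tau^4\langle\cT_\bL f,\tilde f-\cT_{\tilde\bL}\tilde f\rangle,\qquad
\int\tilde\bL\tilde F\cdot F=\tau^4\langle\cT_{\tilde\bL}\tilde f,f-\cT_\bL f\rangle .
\]
For $\tilde\bL=\bL$ these show that $\cT_\bL$ is symmetric, that \eqref{energy} holds, and that $\|\cT_\bL f\|^2\le\langle\cT_\bL f,f\rangle$. Hence $0\le\cT_\bL\le I$. Subtracting the two identities for general $\tilde\bL$ gives \eqref{comp}. Finally, \eqref{energy} bounds $\|D^*F\|$ by $C\tau^4\|f\|$ and $\|n_3\|+\|m\|$ by $C\tau^2\|f\|$. The rest of \eqref{apr} follows from \eqref{interp} with $\ell=\tau^{-1}$, since $|N^\top F|=|\widehat n|$.
\end{proof}

For a matrix field $\Phi$ put $\cD\Phi=\Phi'+N\Phi+\Phi N^\top$. Then
\begin{equation}\label{gauge1}
D(\Phi F)=(\cD\Phi)F-\Phi D^*F .
\end{equation}
Suppose that $\Phi\in W^{1,1}_{\rm loc}$ is symmetric, bounded and zero at the finite ends, and that $\cD\Phi$ is uniformly bounded in $L^1$ on cells. Then \eqref{green} and \eqref{gauge1} give
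\begin{equation}\label{gauge2}
\int_J(\cD\Phi)F\cdot G=\int_J(\Phi F\cdot D^*G+\Phi G\cdot D^*F),\qquad F,G\in H^1(J;\R^6).
\end{equation}

\section{Norm-resolvent estimates for a general rod}\label{s:gen}

In the next proposition $\tau\in(0,1]$ is an independent parameter. For general rods we need only $\Phi=0$; a non-zero $\Phi$ is used in the periodic case.

\begin{proposition}\label{p:main}
Let $\bL=\bK-\cD\Phi$, with $\Phi$ as in \eqref{gauge2}, be admissible and satisfy $\bL\ge cI$. Put $\cW_\Phi f=(W+\cI\Phi)F$, where $(r,F)$ solves \eqref{1d}, and $z=(\cT_\bL+\cW_\Phi-\cR)f$. Then, with $C$ depending also on $\sup|\Phi|$,
\begin{gather}
\|\cW_\Phi f\|\le C\tau^2\langle\cT_\bL f,f\rangle^{1/2}\le C\tau^2\|f\|,\label{m1}\\
\|e(z)\|+\tau^2\|z\|\le C\tau^4\|f\|,\label{m2}\\
\|\cR-\cT_\bL-(I-\cT_\bL)\cW_\Phi-\cW_\Phi^*(I-\cT_\bL)\|\le C\tau^4 .\label{m3}
\end{gather}
\end{proposition}

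\begin{proof}
The bound \eqref{m1} follows from Lemma \ref{l:P} and \eqref{energy}. Put $g=(I-\cT_\bL)f$, so that $\|g\|\le\|f\|$ and $D^*F=\tau^4\cM g$.

\smallskip\noindent\textbf{1) The approximation.}
Let $w=\cT_\bL f+\cW_\Phi f=\cI(r+\Phi F)+WF$. By \eqref{gauge1}, $D(r+\Phi F)-\bK F=-\Phi D^*F$. Lemma \ref{l:ans} gives
\begin{equation}\label{ew}
e(w)=\bA^{-1}\Sigma F-\tau^4E,\qquad E:=\sym\bigl((W+\cI\Phi)\cM g\otimes\ee\bigr),\qquad\|E\|\le C\|f\| .
\end{equation}
Thus $w$ and $e(w)$ lie in $L^2$. Since $r$, $\Phi$ and $W$ vanish at clamped ends, $w\in\mathcal V$.

\smallskip\noindent\textbf{2) The residual.}
Let $\mathfrak b(u,v)=\tau^{-4}\mathfrak a(u,v)+\langle u,v\rangle$, so that $\mathfrak b(\cR f,v)=\langle f,v\rangle$ for $v\in\mathcal V$. For such $v$, Lemma \ref{l:P} shows that $\cP v$ lies in $L^2$ and vanishes at clamped ends, while $F$ vanishes at free ends. By \eqref{DP} and \eqref{green},
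\[
\int_\Omega\Sigma F:e(v)=\int_JD\cP v\cdot F=\int_J\cP v\cdot D^*F=\tau^4\langle g,\cI\cP v\rangle .
\]
Combining this with \eqref{ew} and $w=f-g+\cW_\Phi f$, we obtain
\[
\mathfrak b(z,v)=-\langle g,v-\cI\cP v\rangle-\langle\bA E,e(v)\rangle+\langle\cW_\Phi f,v\rangle .
\]
By \eqref{vP} and \eqref{m1}, the right-hand side is at most $C\|f\|(\|e(v)\|+\tau^2\|v\|)\le C\tau^2\|f\|\,\mathfrak b(v,v)^{1/2}$. Taking $v=z$ gives
\begin{equation}\label{bz}
\mathfrak b(z,z)\le C\tau^4\|f\|^2,
\end{equation}
which proves \eqref{m2}.

\smallskip\noindent\textbf{3) Doubling the order.}
Since $\cP W=0$ and $\cP\cI=I$, one has $\tau^4\int_\Omega\Sigma F:E=\int_JF\cdot\Phi D^*F$. Hence \eqref{ew}, \eqref{gauge2} and \eqref{energy} give
\begin{align*}
\mathfrak a(w,w)&=\int_J\bK F\cdot F-2\int_J\Phi F\cdot D^*F+\tau^8\langle\bA E,E\rangle\\
&=\int_J\bL F\cdot F+\tau^8\langle\bA E,E\rangle=\tau^4\langle\cT_\bL f,g\rangle+\tau^8\langle\bA E,E\rangle .
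\end{align*}
Insert this into $\mathfrak b(z,z)=\mathfrak b(w,w)-2\langle f,w\rangle+\langle\cR f,f\rangle$ and expand $\|w\|^2$. The result is the identity
\begin{equation}\label{exact}
\langle(\cR-\cT_\bL)f,f\rangle-2\langle\cW_\Phi f,g\rangle=\mathfrak b(z,z)-\tau^4\langle\bA E,E\rangle-\|\cW_\Phi f\|^2 .
\end{equation}
Each term on the right is $O(\tau^4\|f\|^2)$, by \eqref{bz}, \eqref{ew} and \eqref{m1}. The left-hand side is the quadratic form of the self-adjoint operator in \eqref{m3}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:1}, \ref{t:2} and \ref{t:3}]
Take $\Phi=0$. Theorem \ref{t:1} follows from \eqref{m1} and \eqref{m2}, and Theorem \ref{t:3} is \eqref{m3}. The first claim of Theorem \ref{t:2} follows from \eqref{m2}, because $\sym\nabla_h$ corresponds to $h^{-1}e(\cdot)$.

Next, \eqref{m2} and Korn's inequality give $\|z\|_{H^1(\Omega)}\le C\tau^2\|f\|$ and $\|z_3'\|\le C\tau^4\|f\|$. Write $z'=\cI(Dr_z-Nr_z)+(z^\perp)'$. By Lemma \ref{l:korn} with $\ell=\tau^{-1}$,
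\[
\|z'\|\le C(\tau\|z\|+\tau^{-1}\|e(z)\|)\le C\tau^3\|f\| .
\]
Since $\partial_3=h^{-1}\partial_y$, the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:eig}]
Let $\|f\|=1$, $a=\langle\cR f,f\rangle^{1/2}$ and $b=\langle\cT f,f\rangle^{1/2}$. By \eqref{exact} and \eqref{m1}, $|a^2-b^2|\le C(\tau^2b+\tau^4)$. If $a+b\ge\tau^2$, division by $a+b$ gives $|a-b|\le C\tau^2$; otherwise this bound is trivial. Both $\cR$ and $\cT$ are compact, the latter because $W^{1,1}(J)$ embeds compactly in $L^2(J)$. Their positive eigenvalues are $\tau^4/(h^2\lambda_j+\tau^4)$ and $\tau^4/(h^2\mu_j+\tau^4)$. The min-max principle gives
\[
\bigl|(h^2\lambda_j+\tau^4)^{-1/2}-(h^2\mu_j+\tau^4)^{-1/2}\bigr|\le C .
\]
Now keep the rod fixed and let $\tau\to0$.
\end{proof}

\section{Analysis of the periodic case}\label{s:per}

\subsection{Passage to constant coefficients}\label{s:const}

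Let $\Psi_0=\bK-\bK^{\rm hom}$, and let $\Psi_j$, $j=1,2,3$, be the periodic primitive of $\Psi_{j-1}$ with zero mean. Since $\int_0^p|\Psi_0|\le Cp$, one has $|\Psi_j|\le Cp^j$. Define the symmetric periodic matrix
\[
\Phi=\Psi_1-N\Psi_2-\Psi_2N^\top+2N\Psi_3N^\top .
\]
Using $N^2=0$, one checks that
\begin{equation}\label{Phi}
\cD\Phi=\bK-\bK^{\rm hom},\qquad|\Phi F|\le C(p+p^2)|F|+Cp^3|\widehat n|\quad\text{for }F=(n,m).
\end{equation}
Thus Proposition \ref{p:main} applies to $\bL=\bK^{\rm hom}$. With $\cW^{\rm hom}:=\cW_\Phi$, the argument of Section \ref{s:gen} gives the constant-coefficient versions of Theorems \ref{t:2} and \ref{t:3}.

\begin{proof}[Proof of Theorem \ref{t:per}, estimate \eqref{per1}]
We may assume that $p\tau\le1$, since both operators have norm at most one. Let $F$ and $\tilde F$ correspond to the load $f$ and the compliances $\bK$ and $\bK^{\rm hom}$. By \eqref{comp}, \eqref{gauge2}, \eqref{Phi} and \eqref{apr},
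\[
|\langle(\cT-\cT^{\rm hom})f,f\rangle|\le C(\|\Phi F\|+\|\Phi\tilde F\|)\|f\|\le C\bigl((p+p^2)\tau^2+p^3\tau^3\bigr)\|f\|^2 .
\]
Together with Theorem \ref{t:1}, this proves \eqref{per1}.
\end{proof}

\subsection{Comparison with the Bernoulli--Navier model}

Note that $Q^\top Q=I$, $Q^\top N=0$, and that $QQ^\top$ is the orthogonal projection onto $\{\widehat n=0\}$. The constant matrix $\bK^0:=QQ^\top\bK^{\rm hom}QQ^\top$ is admissible. Put $\cT^0=\cT_{\bK^0}$.

\begin{lemma}\label{l:rod}
One has $Q^\top\bK^{\rm hom}Q=(\bA^{\rm rod})^{-1}$ and $\|\cT^0-\cT^{\rm rod}\|\le C\tau^2$.
\end{lemma}

\begin{proof}
Let $v$ be a minimiser in \eqref{cell}, let $D\rho=Qa$, and put $V=\cI\rho+v$. The stress $\sigma=\bA e(V)=\bA(\mathcal J_a+e(v))$ is periodic and equilibrated. Its resultant $F$ is a periodic element of $\mathcal F$, so it is constant, with $\widehat n=0$. For $d\in\R^4$, averaging the identity $F\cdot Qd=\int_\omega\sigma:\mathcal J_d$ over a period gives $F\cdot Qd=\bA^{\rm rod}a\cdot d$. Hence $F=Q\bA^{\rm rod}a$, and $V=V_F$ up to a rigid motion. By \eqref{DP}, $Qa+D\cP v=\bK F$. Average over a period and apply $Q^\top$ to obtain $a=Q^\top\bK^{\rm hom}Q\bA^{\rm rod}a$. This proves the first claim.

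Let $(r,F)$ solve \eqref{1d} with $\bL=\bK^0=Q(\bA^{\rm rod})^{-1}Q^\top$. Then $r\in H^1$ and $Dr$ takes values in the range of $Q$. Hence $r=r[u]$ for some $u$, and $Q^\top F=\bA^{\rm rod}a[u]$. Testing the second equation in \eqref{1d} with fields of the same form shows that $u$ maximises $2\langle f,\cI r[u]\rangle-\mathfrak q^0(u)$, where
\[
\mathfrak q^0(u)=\mathfrak q(u)+\fc_1\|u_1'\|^2+\fc_2\|u_2'\|^2 .
\]
Since $\|u_\alpha'\|^2\le\|u_\alpha\|\|u_\alpha''\|\le C\tau^2\mathfrak q(u)$, we have $\mathfrak q\le\mathfrak q^0\le(1+C\tau^2)\mathfrak q$. The maxima for $\mathfrak q^0$ and $\mathfrak q$ equal $\langle\cT^0f,f\rangle$ and $\langle\cT^{\rm rod}f,f\rangle$. Therefore $\cT^0\le\cT^{\rm rod}\le(1+C\tau^2)\cT^0$.
\end{proof}

Let $X$ be the symmetric matrix defined by $XF\cdot F=2\,\widehat n\cdot\widehat m$. Then $\kappa=\frac14\tr(X\bK^{\rm hom})$.

\begin{lemma}\label{l:gauge}
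There is a constant symmetric matrix $\Phi_0$ such that $|\Phi_0|\le C$ and $\bK^{\rm hom}-\bK^0=\kappa X+\cD\Phi_0$.
\end{lemma}

\begin{proof}
For constant symmetric $\Phi_0$, the quadratic form of $\cD\Phi_0$ is $L(\Phi_0F\cdot F)$, where $L=n_2\partial_{m_1}-n_1\partial_{m_2}$. Every monomial in the quadratic form of $\bK^{\rm hom}-\bK^0$ contains $n_1$ or $n_2$. For $l\in\{n_1,n_2,n_3,m_3\}$ one has $n_2l=L(m_1l)$ and $n_1l=-L(m_2l)$. Moreover,
\[
2n_2m_1=L(m_1^2),\qquad2n_1m_2=-L(m_2^2),\qquad n_2m_2-n_1m_1=L(m_1m_2).
\]
Modulo these expressions, only $(\bK^{\rm hom}_{14}+\bK^{\rm hom}_{25})\,\widehat n\cdot\widehat m=\kappa XF\cdot F$ remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:per}, estimates \eqref{per2} and \eqref{per3}]
By \eqref{per1} and Lemma \ref{l:rod}, it suffices to study $\cT^{\rm hom}-\cT^0$. Let $(r,F)$ solve \eqref{1d} for $(\bK^{\rm hom},f)$, and let $(\tilde r,\tilde F)$ solve it for $(\bK^0,\tilde f)$. Insert Lemma \ref{l:gauge} into \eqref{comp}. By \eqref{gauge2} and \eqref{apr}, the term $\cD\Phi_0$ contributes $O(\tau^2\|f\|\|\tilde f\|)$. In the term $\kappa X$, use $|(\widehat n,0)-\ee\times m'|\le|D^*F|$ and its analogue for $\tilde F$, and integrate by parts. This gives
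\begin{equation}\label{master}
\langle(\cT^{\rm hom}-\cT^0)f,\tilde f\rangle=2\kappa\tau^{-4}\int_\R m\cdot(\ee\times\tilde m')+O(\tau^2\|f\|\|\tilde f\|).
\end{equation}

\smallskip\noindent\textbf{1) Upper bound.}
By \eqref{apr}, the integral in \eqref{master} is $O(\tau^5\|f\|\|\tilde f\|)$. This gives the upper bound in \eqref{per2}.

\smallskip\noindent\textbf{2) Third component.}
Let $\tilde f=\tilde f_3\ee$. By density, we may assume that all its $y$-derivatives lie in $L^2$. The coefficients are constant, so $(\tilde r',\tilde F')$ is the solution for the load $\tilde f'$. Since $P_3\cI N=0$, the second identity in \eqref{energy} gives
\[
\tau^{-4}\int\bK^0\tilde F'\cdot\tilde F'\le\langle\tilde f',\cI\tilde r'\rangle=\langle\tilde f',\cI D\tilde r\rangle=-\langle\tilde f,\cI\bK^0\tilde F'\rangle\le C\|\tilde f\|\Bigl(\int\bK^0\tilde F'\cdot\tilde F'\Bigr)^{1/2}.
\]
Hence $\|\tilde m'\|\le C\tau^4\|\tilde f\|$, and \eqref{master} implies \eqref{per3}.

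\smallskip\noindent\textbf{3) Lower bound.}
Fix a non-zero $\phi\in C_c^\infty(\R)$ and put
\[
\psi(y)=(\phi(\tau y),\phi'(\tau y),0),\qquad G=(\ee\times\psi',\psi),\qquad F=G''.
\]
Then $D^*F=(-\ee\times\psi'''',0)=O(\tau^4)$ pointwise. For constant $\bL$, the function $r_\bL=\bL G'-N\bL G$ satisfies $Dr_\bL=\bL F$. Thus $(r_\bL,F)$ solves \eqref{1d} for the load $\cI(r_\bL+\tau^{-4}\fC^{-1}D^*F)$. Let $f$ and $\tilde f$ be these loads for $\bL=\bK^{\rm hom}$ and $\bL=\bK^0$. Their norms are at most $C\tau^{-1/2}$, and $m=\tilde m=\psi''$. The integral in \eqref{master} equals
\[
\tau^4\int_\R\bigl((\phi''')^2-\phi''\phi''''\bigr)=2\tau^4\int_\R(\phi''')^2 .
\]
It follows that $\|\cT^{\rm hom}-\cT^0\|\ge c|\kappa|\tau-C\tau^2$.
\end{proof}

\begin{remark}\label{r:Xi}
For $p=1$, the smoothing operator $\Xi_\varepsilon$ of \cite{CVZ} is the projection onto the Fourier modes ${\rm e}^{\ii ky}$ with $|k|\le\pi$. If $\Xi_\varepsilon f=0$, then the maximiser $u$ defining $\cT^{\rm rod}f$ contains no such modes. Hence $\|\cI r[u]\|^2\le C\|a[u]\|^2\le C\tau^4\mathfrak q(u)=C\tau^4\langle f,\cI r[u]\rangle$, and so $\|\cT^{\rm rod}(I-\Xi_\varepsilon)\|\le C\tau^4$.
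\end{remark}

\begin{remark}
The scalar $\kappa$ measures chirality. Suppose that $\Omega$ and $\bA$ are invariant under an isometry with linear part $R=\diag(O,\pm1)$, where $O$ is an orthogonal $2\times2$ matrix and $\det R=-1$. By uniqueness in Proposition \ref{p:SV}, the quadratic form of $\bK^{\rm hom}$ is invariant under $(n,m)\mapsto(Rn,-Rm)$. This orthogonal map changes the sign of $X$, so $\kappa=0$. For example, if $\bA=\bA(y)$ is isotropic and $\omega$ has an axis of symmetry, then the approximation of \cite{CVZ} itself has error $O(\tau^2)$.
\end{remark}

\section{Sharpness of the estimates}\label{s:sharp}

\begin{proof}[Proof of Proposition \ref{p:sharp}, parts (a) and (b)]
(a) Here $\bK$ and $W$ are independent of $y$. For $F_0=(\ee,0)\in\mathcal F$, the Saint-Venant solution is uniform tension. Hence $(WF_0)^\perp$ is a non-zero multiple of $(\hx,0)$. The pure bending stresses $x_\alpha\ee\otimes\ee$ are orthogonal in $L^2(\omega)$ to constant strains, so $N\bK F_0=0$. For a fixed non-zero $\phi\in C_c^\infty(\R)$, the pair
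\[
r=\phi(\tau^2y)\bK F_0,\qquad F=\tau^2\phi'(\tau^2y)F_0
\]
therefore solves \eqref{1d} with $\bL=\bK$ and $f=\cI(r+\tau^{-4}\fC^{-1}D^*F)$. One has $\|f\|\le C\tau^{-1}$. By \eqref{korn} and \eqref{m2},
\[
\|(\cR-\mathcal S)f\|\ge\|(\cR f)^\perp\|\ge\|(WF)^\perp\|-C\tau^4\|f\|\ge c\tau-C\tau^3 .
\]
For small $\tau$ this is at least $c\tau^2\|f\|$.

(b) Let $f=\phi(y)(\hx,0)$, where $\phi$ is a translate of a fixed bump function, supported inside a cell, and $\|f\|=1$. Then $\cM f=0$, so $\cT f=\cW f=0$. The quadratic form at $f$ of the operator in Theorem \ref{t:3} thus equals $\langle\cR f,f\rangle$. By the Cauchy--Schwarz inequality for $\mathfrak b$, this is at least $\mathfrak b(f,f)^{-1}\ge c\tau^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}, part (c)]
Let $k=2\pi/p$, $b=(1,\ii,0)$ and $B(y)=\operatorname{Re}({\rm e}^{\ii ky}b\otimes b)$. For small $t$ define
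\[
\bA^{-1}=I+t\mathbb S,\qquad\mathbb S\xi=\xi_{33}B+(B:\xi)\,\ee\otimes\ee .
\]
This tensor has the required symmetries. We expand $\kappa$ in $t$, allowing remainders to depend on $k$.

\smallskip\noindent\textbf{1) A formula for $\kappa$.}
For $t=0$ the field $\Sigma$ is the field $\Sigma^0$ in \eqref{S0} below. Put $Z=\Sigma-\Sigma^0$. For periodic fields $A,A'$ of linear maps from $\R^6$ to symmetric matrices, let $A_j,A'_j$ be their values on the standard basis, and set
\[
[A,A']=\frac1{4p}\sum_{i,j}X_{ij}\int_{\omega\times(0,p)}A_i:A_j' .
\]
Then $\kappa=[\bA^{-1}\Sigma,\Sigma]$. For $F,G\in\mathcal F$, the stress $ZF$ is equilibrated with zero resultant. Testing it with $\phi V_G$, $\phi\in C_c^\infty(\R)$, gives
\[
\int_\omega ZF:e(V_G)=(\Theta F\cdot G)'=(\cD\Theta)F\cdot G,\qquad\Theta F\cdot G:=\int_\omega(ZF)\ee\cdot WG .
\]
The matrix $\Theta$ is periodic and $XN+N^\top X=0$, so $\tr(X\cD\Theta)$ has zero mean. Thus $[Z,\bA^{-1}\Sigma]=0$. The same argument, with $V_G$ and $W$ taken for $t=0$, gives $[Z,\Sigma^0]=0$. Also $[\Sigma^0,\Sigma^0]=0$ by \eqref{S0}, and $[\Sigma^0,\mathbb S\Sigma^0]=0$ because $\mathbb S$ has zero mean. Hence
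\begin{equation}\label{k1}
\kappa=[\Sigma,\bA^{-1}\Sigma^0]=t[Z,\mathbb S\Sigma^0]=\frac t{4p}\int_{\omega\times(0,p)}\Bigl(\frac{x_2}{\fc_2}Z_1-\frac{x_1}{\fc_1}Z_2\Bigr):B .
\end{equation}

\smallskip\noindent\textbf{2) Expansion in $t$.}
For $v\in H^1(\omega;\mathbb C^3)$ put $e_kv={\rm e}^{-\ii ky}e({\rm e}^{\ii ky}v)$. This operator is affine in $k$. For $k>0$ it is injective, hence bounded below by Korn's inequality and compactness. The orthogonal projection $\Pi(k)=I-e_k(e_k^*e_k)^{-1}e_k^*$, acting on symmetric matrix fields in $L^2(\omega)$, is therefore real-analytic in $k>0$. A field ${\rm e}^{\ii ky}\zeta(\hx)$ is equilibrated exactly when $\Pi(k)\zeta=\zeta$. Its resultant is then both affine in $y$ and a multiple of ${\rm e}^{\ii ky}$, so it vanishes.

Let $H_\alpha=x_\alpha b\otimes b$, and let $F\in\mathcal F$ be such that $F(s)$ is the $\alpha$-th basis vector, $\alpha\in\{1,2\}$. By \eqref{S0},
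\[
\mathbb S\Sigma^0F=\fc_\alpha^{-1}\operatorname{Re}\bigl((y-s){\rm e}^{\ii ky}H_\alpha\bigr).
\]
The field ${\rm e}^{\ii ky}H_\alpha$ is the sum of ${\rm e}^{\ii ky}\Pi(k)H_\alpha$ and a symmetric gradient. Applying $-\ii\partial_k-s$ to this decomposition shows that $\mathbb S\Sigma^0F-\zeta$ is a symmetric gradient, where
\[
\zeta=\fc_\alpha^{-1}\operatorname{Re}\bigl({\rm e}^{\ii ky}((y-s)\Pi-\ii\partial_k\Pi)H_\alpha\bigr)
\]
is equilibrated with zero resultant. Since $\Sigma^0F$ is also a symmetric gradient,
\[
\bA^{-1}(\Sigma^0F-t\zeta)=e(v)-t^2\mathbb S\zeta
\]
for some $v$ with tempered strain. Consequently $ZF+t\zeta=\bA e(V_F-v)+t^2\bA\mathbb S\zeta$, and this field is equilibrated with zero resultant. Lemma \ref{l:weight} gives $ZF+t\zeta=O(t^2)$ in $L^2_{\rm loc}$. Both $F$ and $\zeta$ are affine in $s$, so the cases $s=0,1$ allow us to substitute $s=y$. We obtain
\[
Z_\alpha=-t\fc_\alpha^{-1}\operatorname{Re}\bigl(-\ii{\rm e}^{\ii ky}(\partial_k\Pi)H_\alpha\bigr)+O(t^2)\qquad\text{in }L^2(\omega\times(0,p)).
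\]
Put $g_\pm(k)=\|\Pi(k)(H_1\pm\ii H_2)\|^2$. With the inner product linear in its first argument, $g_+-g_-=4\operatorname{Im}\langle\Pi H_1,H_2\rangle$. Substitution into \eqref{k1} yields
\begin{equation}\label{k2}
\kappa=-\frac{t^2}{16\fc_1\fc_2}\,\frac d{dk}(g_+-g_-)+O(t^3).
\end{equation}

\smallskip\noindent\textbf{3) The coefficient is not identically zero.}
Let $\psi=(x_1+\ii x_2)^3/6$. Then
\[
e_k(\partial_1\psi,\partial_2\psi,-\ii k\psi)=H_1+\ii H_2+k^2\psi\,\ee\otimes\ee,
\]
so $g_+\le Ck^4$. The in-plane strain $H_1-\ii H_2$ is linear in $\hx$, and hence equals $e_0v$ for a quadratic in-plane field $v$. Thus $g_-\le Ck^2$. For a lower bound, take a real $\phi\in C_c^\infty(\omega)$ with integral one, and set
\[
\zeta_k=\begin{pmatrix}2\ii k\partial_2\phi&-\ii k\partial_1\phi&-\partial_1\partial_2\phi\\-\ii k\partial_1\phi&0&\partial_1^2\phi\\-\partial_1\partial_2\phi&\partial_1^2\phi&0\end{pmatrix}.
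\]
The field ${\rm e}^{\ii ky}\zeta_k$ is divergence-free and vanishes near the lateral boundary, so $\Pi(k)\zeta_k=\zeta_k$. Integration by parts gives $\langle H_1-\ii H_2,\zeta_k\rangle=4k$. Hence $g_-\ge ck^2$ for $k\le1$.

The analytic function $g_+-g_-$ is thus negative for small $k$ and tends to zero as $k\to0$. It is not constant, so the zeros of its derivative form a discrete subset of $(0,\infty)$. For every other $k$, \eqref{k2} gives $\kappa\ne0$ for small $t\ne0$.
\end{proof}

We have not determined the exceptional periods for a given $\omega$. The estimate of \cite{CVZ} holds for every fixed ratio $\varepsilon/h$ \cite[Remark 2.4]{CVZ}, and part (c) shows that its order is sharp in that class of rods.

\section{Appendix}

\subsection{Proof of Proposition \ref{p:SV}}\label{a:SV}

Let $\mathcal Z$ be the space of equilibrated fields with zero resultant. By \eqref{eI}, \eqref{korn} and the splitting $v=\cI r_v+v^\perp$, a symmetric field $\sigma\in L^2_{\rm loc}$ belongs to $\mathcal Z$ if and only if
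\begin{equation}\label{Z}
\int_\Omega\sigma:e(v)=0\quad\text{for all }v\in\mathcal H\text{ such that }e(v)\text{ has bounded support}.
\end{equation}

\begin{lemma}\label{l:weight}
For every tempered symmetric field $g$ there is $v\in\mathcal H$, unique up to a rigid motion, such that $e(v)$ is tempered and $\bA e(v)-g\in\mathcal Z$. For some $\eta=\eta(\omega,\nu)>0$ and all $s\in J$,
\begin{equation}\label{weight}
\int_\Omega{\rm e}^{-\eta|y-s|}|e(v)|^2\le C\int_\Omega{\rm e}^{-\eta|y-s|}|g|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be a solution and let $\phi(y)$ be Lipschitz with bounded support. Choose $\rho$ with $D\rho=\phi Dr_v$, and use $\phi v^\perp+\cI\rho$ as a test field in \eqref{Z}. By \eqref{eI},
\[
\int_\Omega(\bA e(v)-g):\bigl(\phi\,e(v)+\phi'\,v^\perp\otimes\ee\bigr)=0 .
\]
The fields $e(v)$, $v^\perp$ and $g$ are tempered, so by truncation this also holds for $\phi={\rm e}^{-\eta|y-s|}$, $0<\eta\le1$. For this weight $|\phi'|\le\eta\phi$, and summing \eqref{korn} over cells gives $\int\phi|v^\perp|^2\le C\int\phi|e(v)|^2$. Hence
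\[
(\nu-C\eta)\int\phi|e(v)|^2\le C\Bigl(\int\phi|g|^2\Bigr)^{1/2}\Bigl(\int\phi|e(v)|^2\Bigr)^{1/2}.
\]
For small $\eta$ this proves \eqref{weight}, and uniqueness follows.

If $g$ has bounded support, apply the Lax--Milgram lemma on $\{v\in\mathcal H:e(v)\in L^2\}$ modulo rigid motions. This space is complete in the norm $\|e(v)\|$, by Korn's inequality on bounded subcylinders. For general $g$, the solutions for its truncations converge in $H^1_{\rm loc}$ modulo rigid motions, by \eqref{weight}. The limit satisfies the equation and \eqref{weight} for every $s$, so its strain is tempered.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:SV}]
Since $(-x_2,x_1)$ is not a gradient, the fields $\nabla\psi+d(-x_2,x_1)$, with $\psi\in H^1(\omega)$ and $d\in\R$, form a closed direct sum in $L^2(\omega;\R^2)$. Given $F=(n,m)\in\R^6$, the Riesz theorem provides a unique $\beta$ in this space such that
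\[
\int_\omega\beta\cdot\bigl(\nabla\psi+d(-x_2,x_1)\bigr)=\int_\omega\Bigl(\frac{n_1x_1}{\fc_1}+\frac{n_2x_2}{\fc_2}\Bigr)\psi+d\,m_3\qquad\text{for all }\psi,d .
\]
Define
\begin{equation}\label{S0}
\Sigma^0F=\begin{pmatrix}0&0&\beta_1\\0&0&\beta_2\\\beta_1&\beta_2&n_3+m_1x_2/\fc_2-m_2x_1/\fc_1\end{pmatrix}.
\end{equation}
Taking $(\psi,d)=(x_\alpha,0)$ and $(0,1)$ shows that $\cM((\Sigma^0F)\ee)=F$.

Now let $F\in\mathcal F$. Then $n$ and $m_3$ are constant, $m_1'=n_2$ and $m_2'=-n_1$. Hence $\beta$ is independent of $y$, and $(\Sigma^0F)_{33}'=n_1x_1/\fc_1+n_2x_2/\fc_2$. By the definition of $\beta$, the field $\Sigma^0F$ is equilibrated. The condition on $V_F$ is therefore equivalent to $\bA e(V_F)-\Sigma^0F\in\mathcal Z$. Lemma \ref{l:weight} gives existence, uniqueness and the required bound, since $|F(y)|\le(1+|y-s|)|F(s)|$.
\end{proof}

For use in Section \ref{s:sharp}, note that $\Sigma^0F$ is also a symmetric gradient when $F\in\mathcal F$. Indeed, write $\beta=\nabla\psi+d(-x_2,x_1)$ and choose $\rho$ with $\cI D\rho=(-2dx_2,2dx_1,(\Sigma^0F)_{33})$. Then $\Sigma^0F=e(2\psi\ee+\cI\rho)$. Thus $\Sigma=\Sigma^0$ when $J=\R$ and $\bA$ is the identity.

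\subsection{Proof of Proposition \ref{p:1d}}\label{a:1d}

\begin{proof}
Let $\mathcal G$ be the space of $G\in H^1(J;\R^6)$ that vanish at free ends. We seek $F\in\mathcal G$ such that
\[
\int_J\bigl(\bL F\cdot G+\tau^{-4}\fC^{-1}D^*F\cdot D^*G\bigr)=\int_J\fC^{-1}\cM f\cdot D^*G\qquad\text{for all }G\in\mathcal G .
\]
The form on the left is bounded, by Section \ref{s:korn}. It is coercive, by admissibility and \eqref{interp} with $\ell=1$. Hence $F$ exists and is unique. With $r=\fC^{-1}(\cM f-\tau^{-4}D^*F)$, the identity reads $\int\bL F\cdot G=\int r\cdot D^*G$. This means that $r\in W^{1,1}_{\rm loc}$, $Dr=\bL F$, and $r=0$ at clamped ends. Conversely, by \eqref{green}, every solution of \eqref{1d} satisfies the identity above.
\end{proof}

\end{document}
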